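\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ker}{Ker}
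\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The kernel problem for monodromically full curves]
{On the kernel problem for\\ monodromically full hyperbolic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $l$-monodromically full hyperbolic curve of genus at least
three over a sub-$l$-adic field is determined, among all hyperbolic curves of
no larger genus, by the kernel of its pro-$l$ outer Galois representation
(cusps are assumed rational). This is the higher genus counterpart of a
theorem of Hoshi in genus zero. More generally, we show that an inclusion of
kernels comes from an open immersion of curves, unless the larger kernel is
that of the projective line minus three points. The main ingredient is an
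integrality theorem for automorphisms of the Malcev completion of a surface
group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the following question.

\begin{problem}
Suppose that the Galois group of a number field acts on the pro-$l$
fundamental group of a hyperbolic curve with the largest possible image. If we
forget both the fundamental group and the action, and remember only the
{\bf field extension} cut out by the action, can we still recover the curve?
\end{problem}

To make this precise, let $l$ be a prime number and $k$ a sub-$l$-adic field,
for example a number field. A hyperbolic curve $X$ of type $(g,r)$ over $k$ has
a pro-$l$ outer Galois representation
\[ \rho_X : G_k \longrightarrow \Out(\Delta_X). \]
We call $X$ \emph{split} if its cusps are $k$-rational, and
\emph{$l$-monodromically full} if $\rho_X(G_k)$ contains the closure
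$\Gamma_{g,r}$ of the image of the pure mapping class group. By Hilbert's
irreducibility theorem, full curves of every type exist in abundance over
number fields (cf.\ \cite{MT}; \cite{Hoshi}, \S 2). Mochizuki \cite{Mo99}
proved that the \emph{representation} $\rho_X$ determines $X$. The problem asks
whether its \emph{kernel} already does. Writing
$\T=\mathbb{P}^1_k\setminus\{0,1,\infty\}$, we answer this as follows.

\begin{intthm}
Let $k$ be a sub-$l$-adic field, $X$ a split $l$-monodromically full hyperbolic
curve of genus $g\geq 3$ over $k$, and $Y$ any split hyperbolic curve of genus
$\leq g$ over $k$. Then
\[ \Ker(\rho_X)\subseteq\Ker(\rho_Y) \]
if and only if either there is an open immersion $X\hookrightarrow Y$ over $k$,
or $\Ker(\rho_Y)=\Ker(\rho_\T)$.
\end{intthm}

The paper is arranged as follows. Section 1 introduces the groups
$\Gamma_{g,r}$ and the associated graded objects, and collects the known
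results that we use. In Section 2 we show, over a field of arbitrary
characteristic, that a derivation of the graded group ring of a surface group
is inner as soon as it commutes, up to inner derivations, with the leading
terms of the separating Dehn twists.

Sections 3 and 4 contain the group-theoretic core of the argument. An inclusion
of kernels gives a homomorphism between the images of the two representations.
A Galois element that acts on homology as a scalar splits the lower central
filtration, and this allows us to realize the homomorphism by an automorphism
of the \emph{Malcev Lie algebra} $\fp$ of the pro-$l$ surface group $\Delta_g$.
Such an automorphism could have unbounded denominators, and the main point is
to show that it has none. We first prove, using Section 2 in characteristic
$l$, that it preserves the completed group ring up to conjugation. We then
recover the group from the coproduct. In the resulting statement,
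$H=\Delta_g^{\ab}$, $N_g$ is the kernel of the action of
$\Gamma_g=\Gamma_{g,0}$ on $H$, and $\nu$ is the multiplier of the action on
$H$.

\begin{intthm}
Let $g\geq 3$.
\begin{enumerate}
\item[(i)] If $\gamma\in\Out(\fp)$ satisfies $\gamma(H)=H$ and
$\gamma N_g\gamma^{-1}\subseteq\Out(\Delta_g)$, then $\gamma\in\Out(\Delta_g)$.
\item[(ii)] Let $\cA\subseteq\Out(\Delta_g)$ be a closed subgroup which contains
$\Gamma_g$ as a normal subgroup and for which $\nu(\cA)$ is infinite. Let
$\theta:\cA\to\Out(\Delta_g)$ be a continuous homomorphism with
$\theta(\Gamma_g)\subseteq\Gamma_g$ and $\nu\circ\theta=\nu$. Then either
$\theta$ is trivial on $\Gamma_g$, or $\theta$ is conjugation by a unique
element of $\Out(\Delta_g)$.
\end{enumerate}
\end{intthm}

In Section 5 we combine (a slightly more general form of) Theorem B with
Mochizuki's theorem to identify the compactifications of $X$ and $Y$, and then
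locate the cusps of $Y$. This proves Theorem A and yields the following answer
to the problem above.

\begin{intthm}
Let $k$ and $X$ be as in Theorem A. Let $Y$ be a split hyperbolic curve over
$k$ which either has genus $\leq g$ or is $l$-monodromically full. Then $X$ and
$Y$ are isomorphic over $k$ if and only if $\Ker(\rho_X)=\Ker(\rho_Y)$.
\end{intthm}

We close with some comments on earlier work. Hoshi \cite{Hoshi} solved the
problem for full curves of genus zero over finitely generated fields of
characteristic zero. Hoshi and Iijima \cite{HI} determined the geometric
isomorphism class from the commensurability class of the kernel for curves with
small numerical invariants over sub-$l$-adic fields. They need only that the
curves are \emph{quasi}-full, i.e., that the Galois image contains an open
subgroup of $\Gamma_{g,r}$. To our knowledge, the problem was open for general
$(g,r)$, and in particular for proper curves of large genus. Theorem A covers
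all $g\geq3$, all $r$ and all $l$, puts no fullness condition on $Y$, and treats
inclusions of kernels. We do not treat quasi-full curves, or curves $X$ of genus
$\leq 2$.

Two of our techniques are borrowed. Splitting the filtration by a Galois
element, so as to lift a map of graded Lie algebras, is the method applied to
cuspidalization by Mochizuki (\cite{Mo07}, \S 3) and Wakabayashi (\cite{Wak},
Proposition 1.8); it also underlies the weighted completion of Hain and
Matsumoto \cite{HMat}. Our treatment of the cusps is close to the study of
sections of the universal curve by Hain \cite{Hain11} and by Luo and Watanabe
\cite{LW}. Lemma 5.1 is a direct proof of the degree one case of their
classification, and the use of Mochizuki's theorem on a configuration space
appears in \cite{LW}.

\section*{Notations and Conventions}

\noindent{\bf Fields:} We fix a prime number $l$. A field $k$ is
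\emph{sub-$l$-adic} if it embeds in a finitely generated extension of $\Q_l$.
The $l$-adic cyclotomic character of its absolute Galois group $G_k$ then has
infinite image. We fix an embedding $\overline{k}\subseteq\mathbb{C}$.

\medskip
\noindent{\bf Groups:} Homomorphisms of topological groups are continuous.
Abelianizations and the word ``perfect'' are understood topologically. We write
$\Inn(z)$ for $x\mapsto zxz^{-1}$.

\medskip
\noindent{\bf Algebras:} A derivation of a graded algebra has \emph{degree $m$}
if it raises degrees by $m$. It is \emph{inner} if it has the form
$\ad y=[y,\,\cdot\,]$.

\medskip
\noindent{\bf Curves:} A hyperbolic curve $X$ of type $(g,r)$ is the complement
of $r$ geometric points, the \emph{cusps}, in a smooth proper geometrically
connected curve $\overline{X}$ of genus $g$, where $2g-2+r>0$.

\medskip
\noindent{\bf Fundamental Groups:} For a smooth geometrically connected variety
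$Z$ over $k$, let $\Delta_Z$ be the maximal pro-$l$ quotient of
$\pi_1(Z_{\overline{k}})$, and $\Pi_Z$ the corresponding extension of $G_k$ by
$\Delta_Z$. For a hyperbolic curve $X$ the group $\Delta_X$ is center-free, so
\[ \Pi_X=\Aut(\Delta_X)\times_{\Out(\Delta_X)}G_k. \]

\section{Pro-$l$ mapping class groups}

In this section we define the objects that appear in the proofs and state the
results that we quote from the literature.

\begin{defi}
Let $2g-2+r>0$, and consider a closed oriented surface of genus $g$ with $r$
marked points.
\begin{enumerate}
\item[(i)] Let $\Delta_{g,r}$ be the pro-$l$ completion of the fundamental group
of the complement of the marked points, and $\Mod_{g,r}$ the pure mapping class
group. Let $\Out^*(\Delta_{g,r})$ be the group of outer automorphisms which
preserve the conjugacy class of the inertia subgroups at each marked point. It
acts on the first $\Z_l$-homology $H$ of the closed surface.
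\item[(ii)] Let $\Gamma_{g,r}\subseteq\Out^*(\Delta_{g,r})$ be the closure of the
image of $\Mod_{g,r}$, and $N_{g,r}$ the kernel of its action on $H$. We omit
$r$ from the notation when $r=0$.
\item[(iii)] Let $g\geq2$. Filling in the marked points gives a homomorphism
\[ p:\Out^*(\Delta_{g,r})\longrightarrow\Out(\Delta_g). \]
Choose an inertia subgroup at the $i$-th marked point. It is its own normalizer
and dies in $\Delta_g$. Hence, by using representatives that preserve it, we
obtain a lifting of $p$,
\[ p_i:\Out^*(\Delta_{g,r})\longrightarrow\Aut(\Delta_g). \]
The action on $H$ is by symplectic similitudes; we denote the multiplier by
$\nu$.
\end{enumerate}
\end{defi}

From now on $g\geq3$ and $\Delta=\Delta_g$. Let $a_1,b_1,\dots,a_g,b_g$ be a
symplectic basis of $H$, with $\langle a_i,b_i\rangle=1$.

\begin{defi}\leavevmode
\begin{enumerate}
\item[(i)] For a $\Z_l$-algebra $K$, put $H_K=H\otimes K$, and let $R_K$ be the
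quotient of the tensor algebra on $H_K$ by the relation
$\omega=\sum_i[a_i,b_i]$. Put $R=R_{\Z_l}$, with homogeneous parts $R_m$. The
graded ring of $\Lambda=\Z_l[[\Delta]]$ for the powers of the augmentation
ideal is $R$, which is torsion-free (cf.\ \cite{Lab}).
\item[(ii)] Let $U$ be the completion of $\Lambda\otimes\Q_l$ at its
augmentation ideal. It is a complete Hopf algebra containing $\Lambda$. We write
$I$ for its augmentation ideal, $\nabla$ for its coproduct, and $\fp$ for its
Lie algebra of primitive elements. Then $\gr U=R_{\Q_l}$, and $\fl=\gr\fp$ is
the Lie algebra of primitive elements of $R_{\Q_l}$, which is generated by
$H_{\Q_l}$. Automorphisms of $\fp$ are the same as Hopf automorphisms of $U$. We
write $\Out(\fp)$ for their group modulo conjugation by group-like elements.
\item[(iii)] For $m\geq1$, let $\fd_m$ be the space of derivations of $\fl$ of
degree $m$, and $\fo_m$ its quotient by the inner ones. A nontrivial element of
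$\Aut(\fp)$ (resp., $\Out(\fp)$) which is trivial on $H_{\Q_l}$ has a nonzero
\emph{leading term} in some $\fd_m$ (resp., $\fo_m$).
\item[(iv)] We identify $\bigwedge^3H_{\Q_l}$ with $\fd_1$ by sending
$x\wedge y\wedge z$ to the derivation
\[ h\longmapsto-\langle x,h\rangle[y,z]-\langle y,h\rangle[z,x]
   -\langle z,h\rangle[x,y]. \]
Then $\ad v=\sum_i v\wedge a_i\wedge b_i$. Let $V$ be the kernel of the
contraction
\[ \tr(x\wedge y\wedge z)=\langle x,y\rangle z+\langle y,z\rangle x
   +\langle z,x\rangle y. \]
We have $\tr(\ad v)=(g-1)v$, so $\fd_1=V\oplus\ad(H_{\Q_l})$ and $\fo_1\cong V$.
As an $\Sp(H)$-module, $V$ is absolutely irreducible and not isomorphic to
$H_{\Q_l}$.
\item[(v)] For $s\in N_{g,r}$, let $\tau(s)\in V$ and $\tau_i(s)\in\fd_1$ be the
degree one terms of $p(s)$ and $p_i(s)$. Thus $\tau$ is the $V$-component of
each $\tau_i$.
\end{enumerate}
\end{defi}

\begin{prop}\leavevmode
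\begin{enumerate}
\item[(i)] $\Gamma_{g,r}$ is perfect and surjects onto $\Sp(H)$. The group
$N_{g,r}$ is pro-$l$ and is the closure of the image of the Torelli group.
\item[(ii)] $\tau(N_{g,r})$ is the image $L$ of $\bigwedge^3H$ in $V$. The
$\Z_l$-module $N_{g,r}^{\ab}$ is finitely generated, and
$(\tau,\tau_1-\tau,\dots,\tau_r-\tau)$ induces an isomorphism
\[ N_{g,r}^{\ab}\otimes\Q_l\cong V\oplus H_{\Q_l}^{\oplus r}. \]
\item[(iii)] A nontrivial representation of $\Gamma_{g,r}$ over $\Q_l$ of
dimension $\leq2g$ is isomorphic to $H_{\Q_l}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The group $\Mod_{g,r}$ is perfect and surjects onto $\Sp_{2g}(\Z)$
(cf.\ \cite{FM}). The group $N_{g,r}$ acts unipotently on $\Delta_{g,r}^{\ab}$,
so it is pro-$l$. By the congruence subgroup property \cite{BMS}, its quotient
by the closure of the Torelli group is a quotient of the perfect group
$\prod_{l'\neq l}\Sp_{2g}(\Z_{l'})$, and is therefore trivial.

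(ii) In view of (i), this is Johnson's computation \cite{J1}, \cite{J3} of the
first homology of the Torelli group; see \cite{Hain95}, \S 5, for arbitrary $r$.

(iii) By \cite{FH} and \cite{Kor}, a nontrivial complex representation of
$\Mod_{g,r}$ of dimension $\leq2g$ is isomorphic to the symplectic one. Apply
this after embedding $\Q_l$ in $\mathbb{C}$, and use continuity.
\end{proof}

For a hyperbolic curve $X$ of type $(g',r')$ over $k$, we identify $\Delta_X$
with $\Delta_{g',r'}$ by means of an orientation-preserving homeomorphism. Thus
$X$ is $l$-monodromically full if and only if
$\rho_X(G_k)\supseteq\Gamma_{g',r'}$.

\begin{prop}
Let $k$ be sub-$l$-adic and $X$ a hyperbolic curve of type $(g',r')$ over $k$.
\begin{enumerate}
\item[(i)] For a smooth geometrically connected variety $Z$ over $k$, every open
homomorphism $\Pi_Z\to\Pi_X$ over $G_k$ is induced, up to conjugation by
$\Delta_X$, by a dominant $k$-morphism $Z\to X$. Distinct points of $X(k)$ give
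sections of $\Pi_X\to G_k$ which are not $\Delta_X$-conjugate.
\item[(ii)] If $X$ is split, then $\rho_X(G_k)$ lies in
$\Out^*(\Delta_{g',r'})$ and normalizes $\Gamma_{g',r'}$, and
$\rho_X^{-1}(\Gamma_{g',r'})=\Ker(\rho_\T)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), see \cite{Mo99}, Theorems A and C. In (ii), $\rho_X$ factors through
the fundamental group of the moduli stack $\mathcal{M}_{g',r'}$ over $k$, whose
geometric part has image $\Gamma_{g',r'}$. The last equality is the solution of
Oda's problem; see \cite{Tak}, and \cite{HM}, \S 6.
\end{proof}

\section{Derivations commuting with Dehn twists}

Here we prove the algebraic fact on which the integrality theorem rests
(Proposition 2.3). Throughout, $K$ is $\F_l$ or $\Q_l$. For a subspace
$W\subseteq H_K$, we write $K\langle W\rangle$ for the subalgebra of $R_K$ that
it generates. For any symplectic basis, the relation $\omega$ has leading word
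$a_gb_g$, which does not overlap itself. Hence the words not containing
$a_gb_g$, which we call \emph{normal}, form a basis of $R_K$.

\begin{lemma}\leavevmode
\begin{enumerate}
\item[(i)] If $W\neq H_K$, then $K\langle W\rangle$ is the free algebra on $W$.
\item[(ii)] A homogeneous element of positive degree of $R_K$ (resp.,
$R_K\otimes R_K$) which commutes with $v$ (resp., $v\otimes1+1\otimes v$) for
two linearly independent $v\in H_K$ is zero.
\item[(iii)] A homogeneous element of positive degree of $R\otimes\Q_l/\Z_l$
(resp., $R\otimes R\otimes\Q_l/\Z_l$) which commutes with $v$ (resp.,
$v\otimes1+1\otimes v$) for all $v\in H$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose the basis so that $W\subseteq a_g^\perp$. Words without $b_g$ are
normal.

(ii) Choose the basis so that $v=a_1$. The normal words show that $R_K$ is the
direct sum of $K[v]$ and a free $K[v]$-bimodule. So $R_K\otimes R_K$ is the
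direct sum of $K[v]\otimes K[v]$ and of polynomial rings on each of which
$\ad(v\otimes1+1\otimes v)$ is multiplication by a nonzero linear form. Its
kernel is thus $K[v]\otimes K[v]$. For independent $v,v'$ we have
$K[v]\cap K[v']=K$ by (i). The assertion on $R_K$ follows by considering
$y\otimes1$.

(iii) Pass to a multiple of order $l$, and apply (ii) with $K=\F_l$.
\end{proof}

A \emph{handle} is a subspace $P\subseteq H_K$ with a basis $a,b$ such that
$\langle a,b\rangle=1$. Put $c_P=[a,b]$. Let $d_P$ be the derivation of $R_K$
which is $\ad c_P$ on $P$ and $0$ on $P^\perp$, and put $d'_P=\ad c_P-d_P$. If a
separating simple closed curve cuts off a subsurface of genus one with homology
$P$, we call $P$ \emph{geometric}. In that case $d_P$ is defined on $R$. The
Dehn twist about the curve, or its inverse, is then represented by an element
$t_P\in\Aut(\Delta)$ with leading term $d_P$. Indeed, the twist conjugates the
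two generators of the subsurface by their commutator and fixes the other
generators.

\begin{lemma}
Let $P$ be a handle.
\begin{enumerate}
\item[(i)] $\Ker(d_P)=K\langle P^\perp\rangle$ and $\Ker(d'_P)=K\langle P\rangle$.
\item[(ii)] If $y\in R_K$ is homogeneous of positive degree and
$[y,x]\in d'_P(R_K)$ for all $x\in P$, then $y\in d'_P(R_K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=K\langle P\rangle$, $B=K\langle P^\perp\rangle$, $c=c_P$ and $C=K[c]$, so
that $R_K$ is the amalgamated product of $A$ and $B$ over $C$. In the free
algebra $A$, the element $c$ has leading word $ab$. Every word is uniquely of
the form $(ab)^i$ or $(ab)^iw(ab)^j$, where $w$ is nonempty and neither begins
nor ends with $ab$. Hence $A=C\oplus\overline{A}$, where $\overline{A}$ is the
free $C$-bimodule on these words $w$. In the same way $B=C\oplus\overline{B}$
with $\overline{B}$ free. Therefore $R_K$ is the direct sum of $C$ and of all
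alternating tensor products of $\overline{A}$ and $\overline{B}$ over $C$
(cf.\ \cite{Cohn}).

(i) For a sequence $w_1,\dots,w_n$ of basis elements taken alternately from
$\overline{A}$ and $\overline{B}$, identify
$c^{i_0}w_1c^{i_1}\cdots w_nc^{i_n}$ with $t_0^{i_0}\cdots t_n^{i_n}$. On the
resulting copy of $K[t_0,\dots,t_n]$, the map $d_P$ is multiplication by
$\sum_{w_j\in\overline{A}}(t_{j-1}-t_j)$. This form is nonzero if some $w_j$ lies
in $\overline{A}$. So $\Ker(d_P)=B$. The same argument applies to $d'_P$.

(ii) We have $R_K=A\oplus\bigoplus_{n\geq1}A\otimes_CM_n\otimes_CA$, where
$M_n=\overline{B}\otimes_C\overline{A}\otimes_C\cdots\otimes_C\overline{B}$ has
$n$ factors $\overline{B}$. The map $d'_P$ is $A$-bilinear, kills $A$ and
preserves each $M_n$. So $R_K/d'_P(R_K)$ is the direct sum of $A$ and of
bimodules $A\otimes_CM\otimes_CA$. The center of $A$ is $K$, so it suffices to
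show that an element $z$ of such a bimodule which commutes with $b$ is zero.

The words $u$ not ending in $ab$ form a basis of $A$ as a right $C$-module, and
this basis is stable under $u\mapsto bu$. Write $z=\sum u\otimes z_u$ with
$z_u\in M\otimes_CA$. Then $\sum bu\otimes z_u=\sum u\otimes z_ub$. A longest
$u$ with $z_u\neq0$ would contradict this equality.
\end{proof}

\begin{prop}
Let $\delta$ be a derivation of $R_K$ of degree $m\geq1$. If $[\delta,d_P]$ is
inner for every geometric handle $P$, then $\delta$ is inner.
\end{prop}

\begin{proof}
The hypothesis holds for every handle, because $\Sp_{2g}(\Z)$ surjects onto
$\Sp_{2g}(\F_l)$ and is Zariski dense in $\Sp_{2g}(\Q_l)$. Let $P$ be spanned by
$a_1,b_1$, and put $A=K\langle P\rangle$.

\emph{Step 1: we may assume $\delta(A)\subseteq A$.} Write
$[\delta,d'_P]=\ad y$, with $y$ homogeneous. For $x\in A$ this reads
$-d'_P(\delta x)=[y,x]$. By Lemma 2.2 (ii), $y=d'_P(z)$ with $z$ of degree $m$.
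Then $d'_P(\delta x+[z,x])=0$, so $\delta+\ad z$ preserves $A$ by
Lemma 2.2 (i).

\emph{Step 2: $\delta v\in K\langle P+Kv\rangle$ for $0\neq v\in P^\perp$.} Let
$Q\subseteq P^\perp$ be a handle. The inner derivation $[\delta,d_Q]$ vanishes
on $A$, hence is zero by Lemma 2.1 (ii). So $\delta$ preserves
$\Ker(d_Q)=K\langle Q^\perp\rangle$. Choose the basis so that $v=a_2$, and let
$Q$ run over the handles spanned by $a_g$ and $b_g+z$, where $z$ lies in the
span of $a_2,a_3,b_3,\dots,a_{g-1},b_{g-1}$. The spaces $Q^\perp$ contain $v$,
lie in $a_g^\perp$, and have intersection $P+Kv$. Since
$K\langle a_g^\perp\rangle$ is free, the algebras $K\langle Q^\perp\rangle$ have
intersection $K\langle P+Kv\rangle$.

\emph{Step 3: $\delta=\ad y$ on $P^\perp$ for some $y\in A$.} For independent
$v,w\in P^\perp$, the algebra $K\langle P+Kv+Kw\rangle$ is free, as $g\geq3$.
In the equality $\delta(v+w)=\delta v+\delta w$, the right side has no word
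containing both $v$ and $w$. So $\delta(v+w)$ has degree at most one in the
variable $v+w$, and the linear parts of the three terms have the same
coefficients. Hence there is an element $E=\sum e\otimes e'\in A\otimes A$ of
degree $m$ such that
\[ \delta v=\sum e\,v\,e'+\ell(v),\qquad \ell(v)\in A, \]
for all $v\in P^\perp$. Now expand in normal words the identity
\[ \delta(c_P)+\sum_{i\geq2}\bigl([\delta a_i,b_i]+[a_i,\delta b_i]\bigr)=0. \]
The words with exactly one letter from $P^\perp$ give
$[\ell(a_i),b_i]=[a_i,\ell(b_i)]=0$, so $\ell=0$. Let $A^+$ be the part of $A$ of
positive degree. The words $u\,a_2\,u'\,b_2\,u''$ with $u,u''\in A$ and
$u'\in A^+$ show that $E\otimes1+1\otimes E$ has zero projection to
$A\otimes A^+\otimes A$. Write $E=y\otimes1+1\otimes y'+E^+$ with
$y,y'\in A^+$ and $E^+\in A^+\otimes A^+$. The projection is
\[ 1\otimes(y+y')\otimes1+E^+\otimes1+1\otimes E^+. \]
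Thus $E^+=0$ and $y'=-y$, as claimed.

\emph{Step 4.} Let $P'$ be spanned by $a_2,b_2$. The derivation $\delta-\ad y$
kills $P^\perp$, so it preserves $K\langle P'\rangle$. By Steps 2 and 3 applied
to $P'$, it agrees on $P'^\perp$ with some $\ad y''$. It kills $a_3$ and $b_3$,
so $y''=0$ by Lemma 2.1 (ii). Since $P^\perp+P'^\perp=H_K$, we get
$\delta=\ad y$.
\end{proof}

\begin{cor}\leavevmode
\begin{enumerate}
\item[(i)] Let $\xi:R\to R\otimes\Q_l/\Z_l$ be a derivation of degree $m\geq1$.
If $[\xi,d_P]$ is inner for every geometric handle $P$, then $\xi$ is inner.
\item[(ii)] The centralizer of the image of $N_g$ in $\Out(\fp)$ is trivial.
\end{enumerate}
\end{cor}

\begin{proof}
(i) By Lemma 2.1 (iii), in each positive degree the group of derivations of
$R_{\F_l}$ modulo inner ones is the $l$-torsion subgroup of the group of
derivations $R\to R\otimes\Q_l/\Z_l$ modulo inner ones. If $\xi$ were not inner,
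a multiple of its class would contradict Proposition 2.3 for $K=\F_l$.

(ii) Let $z$ centralize $N_g$. The similitude of $H_{\Q_l}$ induced by $z$ acts
trivially on $\fo_1$, which is spanned by $\tau(N_g)$. The kernel of the action
of $\GSp(H_{\Q_l})$ on $\fo_1$ is a normal subgroup not containing
$\Sp(H_{\Q_l})$, so it consists of scalars. A scalar $\lambda$ acts on $\fo_1$
by $\lambda$. So $z$ is trivial on $H_{\Q_l}$.

Suppose $z\neq1$, and let $\delta\in\fd_m$ represent its leading term. As $z$
commutes with each $t_P$, Proposition 2.3 gives $\delta=\ad y$ with $y\in
R_{\Q_l}$ of degree $m$. For $v\in H$ the element $[y,v]$ is primitive, so
$\nabla y-y\otimes1-1\otimes y$ commutes with $v\otimes1+1\otimes v$. By
Lemma 2.1 (ii), $y\in\fl$. Thus $\delta$ is zero in $\fo_m$, a contradiction.
\end{proof}

\section{Integrality of automorphisms of the Malcev completion}

The aim of this section is Theorem B (i). We first compare integral structures
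on the algebra $U$, and only afterwards take the coproduct into account.

\begin{defi}
An \emph{order} is an $I$-adically closed $\Z_l$-subalgebra $\Omega\subseteq U$
with $\gr\Omega=R$. For orders $\Omega,\Omega'$, we write
$\Omega\equiv_n\Omega'$ if $\Omega+I^n=\Omega'+I^n$.
\end{defi}

For example, $\Lambda$ is an order. If $X_1,\dots,X_{2g}\in\Omega\cap I$ lift a
basis $x_1,\dots,x_{2g}$ of $H$, then $\Omega\cap I^n$ consists of the values
$f(X)$ of the noncommutative power series $f$ over $\Z_l$ of order $\geq n$.
Any two orders satisfy $\Omega\equiv_2\Omega'$.

\begin{lemma}
Let $m\geq1$, and suppose $\Omega\equiv_{m+1}\Omega'$. Choose $X_i$ as above,
and $X_i'\in\Omega'$ with $X_i'-X_i\in I^{m+1}$.
\begin{enumerate}
\item[(i)] Sending $x_i$ to the class of $X'_i-X_i$ in
$R_{m+1}\otimes\Q_l/\Z_l$ defines a derivation
$\xi(\Omega,\Omega'):R\to R\otimes\Q_l/\Z_l$ of degree $m$, independent of the
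choices. It vanishes if and only if $\Omega\equiv_{m+2}\Omega'$.
\item[(ii)] If $z\in1+I^m$ has degree $m$ term $z_m$, then
$\xi(\Omega,z\Omega'z^{-1})=\xi(\Omega,\Omega')+\ad z_m$.
\item[(iii)] If $z\in1+I$ and $z\Omega z^{-1}\equiv_{m+1}\Omega$, then
$z\in(1+I^m)\,\Omega^\times$. In particular, if $z$ normalizes $\Omega$, then
$z\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $f$ has order $\geq2$, then $f(X')-f(X)\in I^{m+2}$. So the classes do
not depend on the choice of the $X_i$. They do not depend on the $X'_i$, since
$\gr\Omega'=R$. There is a power series $f$ with leading term $\omega$ such that
$f(X)=0$. The degree $m+2$ term of $f(X')=f(X')-f(X)$ is integral, as
$f(X')\in\Omega'$. This says that the derivation of the free algebra defined by
our rule kills $\omega$. It vanishes exactly when one can choose
$X'_i\equiv X_i$ modulo $I^{m+2}$.

(ii) Use the elements $zX'_iz^{-1}$.

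(iii) Suppose $z\in1+I^j$ with $j<m$. By (i) and (ii), $\ad z_j$ is integral. By
Lemma 2.1 (iii), $z_j$ is integral. So right multiplication by a unit of
$\Omega$ moves $z$ into $1+I^{j+1}$, without changing $z\Omega z^{-1}$. Now use
induction on $j$.
\end{proof}

The group-like elements of $\Lambda$ are the elements of $\Delta$. So
Lemma 3.2 (iii) shows that $\Out(\Delta)\to\Out(\fp)$ is injective (compare the
integral normalizer lemma of \cite{LW}). We regard this map as an inclusion.

\begin{lemma}
Let $\Omega$ be an order. Suppose that $t_P(\Omega)$ is conjugate to $\Omega$
under $1+I$ for every geometric handle $P$. Then $\Omega=y\Lambda y^{-1}$ for
some $y\in1+I$.
\end{lemma}

\begin{proof}
The hypothesis is unchanged when $\Omega$ is conjugated. Suppose that
$\Lambda\equiv_{m+1}\Omega$, and put $\xi=\xi(\Lambda,\Omega)$. It suffices to
show that $\xi$ is inner. For then, by Lemma 3.2, a conjugate of $\Omega$ under
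$1+I^m$ is $\equiv_{m+2}\Lambda$, and the product of the successive conjugating
elements converges.

Choose $X_i\in\Lambda$ and $X_i'\in\Omega$ as in Lemma 3.2, and let $t=t_P$.
Since $t$ preserves $\Lambda$, we have $t(X_i)=X_i+f_i(X)$, where $f_i$ is a
power series over $\Z_l$ of order $\geq3$ whose cubic part represents
$d_P(x_i)$. Then
\[ t(X_i')-\bigl(X_i'+f_i(X')\bigr)
   =(t-1)(X_i'-X_i)-\bigl(f_i(X')-f_i(X)\bigr). \]
The right side lies in $I^{m+3}$, and its class in $R_{m+3}\otimes\Q_l/\Z_l$ is
$[d_P,\xi](x_i)$. As $X'_i+f_i(X')\in\Omega$, we conclude that
\[ \Omega\equiv_{m+3}t(\Omega),\qquad \xi(\Omega,t(\Omega))=[d_P,\xi]. \]
By hypothesis $t(\Omega)=z\Omega z^{-1}$, and by Lemma 3.2 (iii) we may take
$z\in1+I^{m+2}$. By Lemma 3.2 (ii), $[d_P,\xi]$ is inner. This holds for all
geometric $P$, so $\xi$ is inner by Corollary 2.4 (i).
\end{proof}

\begin{thm}
If $\gamma\in\Out(\fp)$ satisfies $\gamma(H)=H$ and
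$\gamma N_g\gamma^{-1}\subseteq\Out(\Delta)$, then $\gamma\in\Out(\Delta)$.
\end{thm}

\begin{proof}
Represent $\gamma$ by a Hopf automorphism of $U$, and put
$\Delta'=\gamma^{-1}(\Delta)$ and $\Lambda'=\gamma^{-1}(\Lambda)$. Then
$\Lambda'=\Z_l[[\Delta']]$ is an order. By hypothesis:
\begin{itemize}
\item[$(*)$] for each $\sigma\in\Aut(\Delta)$ whose class lies in $N_g$, there
is a group-like $z$ such that $\sigma'=\Inn(z)\circ\sigma$ preserves $\Delta'$.
\end{itemize}
By Lemma 3.3, $\Lambda'=y\Lambda y^{-1}$ for some $y\in1+I$. The element $y$ need
not be group-like. Put
\[ M=y\Lambda=\Lambda'y,\qquad J=(y\otimes y)^{-1}\nabla(y). \]

\emph{Step 1: $M$ is a coalgebra.} For $x\in\Lambda$, we have
$\nabla(yxy^{-1})\in\Lambda'\hot\Lambda'$, and hence
$J\nabla(x)J^{-1}\in\Lambda\hot\Lambda$. Suppose $J=J_0J_1$, where $J_0$ is a
unit of $\Lambda\hot\Lambda$ and $J_1-1$ has order $\geq j\geq1$. Then
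$J_1\nabla(x)J_1^{-1}\in\Lambda\hot\Lambda$. So the degree $j$ term of $J_1$
commutes, modulo $R\otimes R$, with $v\otimes1+1\otimes v$ for all $v\in H$. By
Lemma 2.1 (iii) this term is integral and can be absorbed in $J_0$. By induction,
$J$ is a unit of $\Lambda\hot\Lambda$. Thus $\nabla(M)\subseteq M\hot M$. So $M$
is a cocommutative profinite coalgebra, on which $\Delta'$ acts from the left
and $\Delta$ from the right by coalgebra automorphisms.

\emph{Step 2: $M$ defines a bitorsor.} Let $\mathcal{O}$ be the commutative
$\F_l$-algebra of continuous linear maps $M\to\F_l$. Let $\cP$ be the profinite
set of algebra homomorphisms $\mathcal{O}\to\overline{\F}_l$. For a finite
quotient $G$ of $\Delta$, the coalgebra $M_G=M\otimes_\Lambda\F_l[G]$ is free
over $\F_l[G]$ on $y$. The map
\[ M_G\otimes\F_l[G]\longrightarrow M_G\otimes M_G,\qquad
   u\otimes h\longmapsto\nabla(u)(1\otimes h), \]
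sends $yh'\otimes h$ to $(y\otimes y)J(h'\otimes h'h)$. It is bijective, because
$J$ is a unit. Dually, the spectrum of the algebra $M_G^\vee$ is a $G$-torsor
over $\F_l$. Since $\mathcal{O}$ is the union of the $M_G^\vee$, the set $\cP$ is
nonempty and $\Delta$ acts on it simply transitively. By symmetry so does
$\Delta'$, and the two actions commute. A point $e\in\cP$ therefore defines an
isomorphism $\psi:\Delta\to\Delta'$ by $e\,x=\psi(x)\,e$. Changing $e$ changes
$\psi$ by an inner automorphism.

\emph{Step 3: $\psi$ commutes with $N_g$.} Let $\sigma,z,\sigma'$ be as in $(*)$.
The element $z\sigma(y)$ conjugates $\Lambda$ to $\sigma'(\Lambda')=\Lambda'$.
By Lemma 3.2 (iii), $z\sigma(y)\in y\Lambda^\times$. Hence
$u\mapsto z\sigma(u)$ is an automorphism of the coalgebra $M$, and it is
semilinear for $\sigma'$ on the left and $\sigma$ on the right. It induces a
permutation of $\cP$ with the same property. So $\psi\circ\sigma$ and
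$\sigma'\circ\psi$ differ by an inner automorphism of $\Delta'$.

Both $\Delta$ and $\Delta'$ have Malcev Lie algebra $\fp$, so $\psi$ extends to
an automorphism of $\fp$. By Step 3 its class centralizes $N_g$, so this class
is trivial by Corollary 2.4 (ii). Thus $\gamma$ is also represented by
$\gamma\circ\psi$, which preserves $\Delta$.
\end{proof}

\section{Homomorphisms between monodromy groups}

We now prove Theorem B (ii), allowing marked points on the source. In this
section, $\cA$ is a closed subgroup of $\Out^*(\Delta_{g,r})$ which contains
$\Gamma_{g,r}$ as a normal subgroup and for which $\nu(\cA)$ is infinite.

The image of $\cA$ in $\GSp(H)$ contains $\Sp(H)$ and has open group of
multipliers. So some $F\in\cA$ acts on $H$ as a scalar $\lambda$ of infinite
order. We call such an $F$ a \emph{weight element}. We let it act on $N_{g,r}$
by conjugation, and on the pronilpotent Lie algebra $\fo=\prod_{m\geq1}\fo_m$ by
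$\lambda^m$ in degree $m$.

\begin{lemma}
Two $F$-equivariant homomorphisms $N_{g,r}\to\exp(\fo)$ with the same degree
one term are equal.
\end{lemma}

\begin{proof}
Let $\fn\subseteq\fo\times\fo$ be the smallest closed Lie subalgebra containing
the logarithms of the values of the pair of homomorphisms. It is stable under
$F$, hence graded. Its abelianization is a quotient of
$N_{g,r}^{\ab}\otimes\Q_l$, on which $F$ acts by $\lambda$ by
Proposition 1.3 (ii). So $\fn$ is topologically generated by its degree one
part. This part lies in the diagonal, and therefore so does $\fn$.
\end{proof}

The next lemma will exclude homomorphisms that multiply $\tau$ by a non-unit.

\begin{lemma}
There is no homomorphism $\Sp(H)\to\Out(\Delta)$ that induces the tautological
action on $H$.
\end{lemma}

\begin{proof}
Suppose that there is one. Let $\phi:H\to\Z_l$ send $a_1$ to $1$ and the other
basis vectors to $0$. Let $\Delta$ act on $O=\Z_l[[t]]$ through
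$x\mapsto(1+t)^{\phi(x)}$. By Fox calculus, $H_1(\Delta,O)$ is the middle
homology of the complex $O\to O^{2g}\to O$ in which the first map sends $1$ to
$tb_1$, and the second sends $a_1$ to $t$ and the other basis vectors to $0$.
Hence the quotient $W$ of $H_1(\Delta,O)$ by its $O$-torsion is free of rank
$2g-2$. Moreover,
\[ W/tW=b_1^\perp/\Z_lb_1,\qquad W\otimes_O\Q_l(\zeta)=H_1(\Delta,\Q_l(\zeta)), \]
where $\zeta\neq1$ is an $l$-power root of unity and $t$ is specialized to
$\zeta-1$.

Let $S\cong\Sp_{2g-2}(\Z_l)$ be the subgroup of $\Sp(H)$ that fixes $a_1$ and
$b_1$. Inner automorphisms of $\Delta$ act on $W$ by scalars, so we obtain a
homomorphism $S\to\PGL(W)$. At $t=0$ it is the standard representation. At
$t=\zeta-1$ it extends to the open subgroup of $\Sp(H)$ that fixes the character
$\zeta^\phi$. The Lie algebra $\mathfrak{sp}_{2g}$ has no nonzero representation
of dimension $2g-2$, so this extension has finite image.

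By Jordan's theorem, these finite images have abelian subgroups of index bounded
independently of $\zeta$. As $S$ is topologically finitely generated, there is
one open subgroup $S_1\subseteq S$ whose image is abelian for every $\zeta$. A
nonzero element of $O$ has only finitely many zeros, so $[S_1,S_1]$ is trivial
in $\PGL(W)$. This is false at $t=0$.
\end{proof}

\begin{thm}
Let $\theta:\cA\to\Out(\Delta)$ be a homomorphism such that
$\nu\circ\theta=\nu$ and $1\neq\theta(\Gamma_{g,r})\subseteq\Gamma_g$. Then
there is a unique $\gamma\in\Out(\Delta)$ such that
\[ \theta(s)=\gamma\,p(s)\,\gamma^{-1}\qquad\text{for all }s\in\cA. \]
\end{thm}

\begin{proof}
\emph{Step 1: degrees zero and one.} Since $\Gamma_{g,r}$ is perfect and $N_g$
is pro-$l$, the group $\theta(\Gamma_{g,r})$ acts nontrivially on $H$. By
Proposition 1.3 (iii), this action is rationally isomorphic to the standard one.
As $H/lH$ is irreducible, all stable lattices are homothetic. So there is an
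automorphism $\beta$ of $H$ such that $\theta(s)$ acts as $\beta s\beta^{-1}$
for all $s\in\Gamma_{g,r}$. It normalizes $\Sp(H)$, so $\beta\in\GSp(H)$. In
particular $\theta(N_{g,r})\subseteq N_g$. By Proposition 1.3 (ii) and Schur's
lemma,
\[ \tau\circ\theta=q\cdot\beta\circ\tau\qquad\text{on }N_{g,r} \]
for some $q\in\Q_l$. Since $\beta$ preserves $L$, we have $q\in\Z_l$.

\emph{Step 2: higher degrees.} Let $F$ be a weight element with scalar
$\lambda$. On $H$, the element $\theta(F)$ commutes with $\Sp(H)$ and has
multiplier $\lambda^2$, so it acts as $\pm\lambda$. Replacing $F$ by $F^2$, we
may assume that it acts as $\lambda$. Lift $p(F)$ and $\theta(F)$ to
$\Aut(\Delta)$. Each lift acts on the degree $m$ part of $\fl$ by $\lambda^m$.
So their eigenspaces define isomorphisms $\iota$ and $\iota'$ from $\fp$ to the
completion of $\fl$, which induce the identity on graded Lie algebras. These
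give injections $j,j':N_g\to\exp(\fo)$, each with degree one term $\tau$.

Let $[q\beta]$ be the endomorphism of the Lie algebra $\fo$ which is $q^m\beta$
in degree $m$. By Lemma 4.1,
\begin{equation}\label{eq:graded}
 j'\circ\theta=[q\beta]\circ j\circ p\qquad\text{on }N_{g,r}.
\end{equation}

\emph{Step 3: $q$ is a unit.} By \eqref{eq:graded}, $\theta$ kills the kernel of
$p:\Gamma_{g,r}\to\Gamma_g$. So it induces an endomorphism $\theta_0$ of
$\Gamma_g$. This group is topologically finitely generated, so its endomorphisms
form a profinite monoid, and $e=\lim_n\theta_0^{n!}$ is an idempotent. It
preserves $N_g$ and induces the identity on $\Sp(H)$.

Suppose that $l$ divides $q$. Then $\tau$ vanishes on $N'=e(N_g)$. Since $N'$ is
a retract of $N_g$, its abelianization is a direct summand of $N_g^{\ab}$, and
is therefore finite by Proposition 1.3 (ii). If $N'\neq1$, the lowest nonzero
term of $j|_{N'}$ is a nonzero homomorphism from $N'$ to a $\Q_l$-vector space,
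which is impossible. So $N'=1$, and $e$ factors through $\Sp(H)$. This
contradicts Lemma 4.2.

\emph{Step 4.} The similitude $q\beta\in\GSp(H)$ defines a graded automorphism
of $\fl$, which acts on $\fo$ by $[q\beta]$. Put
$\gamma=\iota'^{-1}\circ(q\beta)\circ\iota$. By \eqref{eq:graded},
$\theta(s)=\gamma p(s)\gamma^{-1}$ in $\Out(\fp)$ for all $s\in N_{g,r}$. By
Theorem 3.4, $\gamma\in\Out(\Delta)$. For arbitrary $s\in\cA$, the elements
$p(s)$ and $\gamma^{-1}\theta(s)\gamma$ induce the same automorphism of
$N_g=p(N_{g,r})$. So they are equal by Corollary 2.4 (ii), which also gives the
uniqueness of $\gamma$.
\end{proof}

\section{The proof of Theorem A}

Theorem 4.3 will identify the compactifications of the two curves. To identify
the cusps, we need to know the liftings of $p$ in degree one. The second
relation used below comes from the unit tangent bundle subgroups of Mess
\cite{Mess}, which were applied to the Birman exact sequence in \cite{CS}.

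\begin{lemma}
Let $\eta:\Gamma_{g,r}\to\Aut(\Delta)$ be a homomorphism lifting $p$, and let
$\tau_\eta:N_{g,r}\to\fd_1$ be its degree one term. Then
\[ \tau_\eta=\tau+\sum_{i=1}^rn_i(\tau_i-\tau),\qquad\text{where }n_i\in\Q_l
   \text{ and }\sum_{i=1}^rn_i=1. \]
In particular, $r\geq1$.
\end{lemma}

\begin{proof}
The map $\tau_\eta-\tau$ is equivariant and takes values in $\ad(H_{\Q_l})$. So
the $n_i$ exist by Proposition 1.3 (ii). Put $n=\sum n_i$ and
$u=(1-n)/(g-1)$. We must show that $u=0$.

Choose a disc containing all the marked points, and consider elements of the
Torelli group supported outside it. Let $\tau_*$ be the degree one term of their
action on the fundamental group of the closed surface based in the disc. On
these elements every $\tau_i$ equals $\tau_*$, so
\[ \tau_\eta=\tau_*-u\cdot\ad(\tr\tau_*). \]
Let $W\subseteq H$ be a unimodular summand of rank $2h$, let $\omega_W$ be the
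sum of the brackets of a symplectic basis of $W$, and let $v\in W^\perp$. Define
$D_{v,W}\in\fd_1$ by
\[ D_{v,W}(x)=[v,x]\quad(x\in W),\qquad
   D_{v,W}(x)=-\langle v,x\rangle\,\omega_W\quad(x\in W^\perp). \]
Then $\tr D_{v,W}=hv$. By \cite{J1}, $\tau_*=\pm D_{v,W}$ for a bounding pair map
with homology class $v$ whose side away from the disc has homology
$W\oplus\Z_lv$. Let $P_i$ be spanned by $a_i,b_i$.

\emph{First relation.} There are disjoint bounding pairs with
$\tau_*=D_1=D_{a_2,P_1}$ and $\tau_*=D_2=D_{a_3,P_1+P_2}$. They commute, so
$[D_1,D_2]=0$. Using $D_1a_3=0$ and $D_2a_2=[a_3,a_2]$, we get
\[ 0=[D_1-u\ad a_2,\;D_2-2u\ad a_3]=u(2u-1)\ad[a_2,a_3]. \]
Hence $u\in\{0,\frac12\}$. In particular, $u$ is rational.

\emph{Second relation.} Take a subsurface of genus one with connected boundary,
with homology $P_1$, which contains the disc. Pushing it around the rest of the
surface gives a homomorphism to the Torelli group from the fundamental group of
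the unit tangent bundle of a surface of genus $g-1$. The standard generators
give bounding pair maps $\pi_v$, for $v\in\{a_i,b_i:i\geq2\}$, such that
$\prod_{i\geq2}[\pi_{a_i},\pi_{b_i}]$ is a power of the twist about the boundary
of the subsurface. This product commutes with $\pi_{a_2}$.

Put $D_v=D_{v,P_1}$, $c=c_{P_1}$ and $d=d_{P_1}$. If
$H=P_1\oplus P_i\oplus W$ is the orthogonal decomposition with $v\in P_i$, then
$D_{v,W}=\ad v-D_v$. So $\tau_*(\pi_v)=\pm(D_v-\ad v)$. The sign is independent
of $v$, since $\tau_*$ of a push is linear in the homology class of the path.
Thus $\tau_\eta(\pi_v)=\pm E_v$, where
\[ E_v=D_v-s\ad v,\qquad s=1-(g-2)u. \]
We have $D_{a_i}b_i=-c$, $D_{b_i}a_i=c$, $D_vc=[v,c]$ and
$\sum_{i\geq2}[a_i,b_i]=-c$. It follows that $\sum_{i\geq2}[D_{a_i},D_{b_i}]$
equals $(3-2g)\ad c$ on $P_1$ and $-\ad c$ on $P_1^\perp$. Therefore
\[ \sum_{i\geq2}[E_{a_i},E_{b_i}]=(4-2g)\,d+\mu\ad c,\qquad
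   \mu=-1+2(g-1)s-s^2. \]
Since $[D_v,d]=0$ and $d(v)=0$, the commutation with $\pi_{a_2}$ gives
\[ 0=\bigl[E_{a_2},\,(4-2g)\,d+\mu\ad c\bigr]=\mu(1-s)\ad[a_2,c]. \]
Now $s$ is rational and $(g-1)^2-1$ is not a square, so $\mu\neq0$. Hence $s=1$,
and $u=0$.
\end{proof}

\begin{thm}
Let $k$ be sub-$l$-adic, $X$ a split $l$-monodromically full hyperbolic curve of
type $(g,r)$ over $k$ with $g\geq3$, and $Y$ a split hyperbolic curve over $k$
of genus $\leq g$. Then $\Ker(\rho_X)\subseteq\Ker(\rho_Y)$ if and only if
either there is an open immersion $X\hookrightarrow Y$ over $k$, or
$\Ker(\rho_Y)=\Ker(\rho_\T)$.
\end{thm}

\begin{proof}
An open immersion induces a surjection $\Delta_X\to\Delta_Y$ compatible with the
outer Galois actions, and $\Ker(\rho_X)\subseteq\Ker(\rho_\T)$ by
Proposition 1.4 (ii). So either condition gives the inclusion.

Conversely, assume the inclusion. The group $\cA=\rho_X(G_k)$ satisfies the
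assumptions of Section 4, because $\nu\circ\rho_X$ is the cyclotomic character.
We have $\rho_Y=\theta\circ\rho_X$ for a homomorphism
$\theta:\cA\to\Out^*(\Delta_Y)$. If $\theta(\Gamma_{g,r})=1$, then
Proposition 1.4 (ii), applied to $X$ and to $Y$, gives
$\Ker(\rho_Y)=\Ker(\rho_\T)$. So assume $\theta(\Gamma_{g,r})\neq1$.

\emph{Step 1: $\overline{X}\cong\overline{Y}$.} The elements of
$\Out^*(\Delta_Y)$ which act trivially on the homology of $\overline{Y}$ form a
prosolvable group. Indeed, they act on $\Delta_Y^{\ab}$ by triangular matrices,
and the kernel of this action is pro-$l$. As $\Gamma_{g,r}$ is perfect, it acts
nontrivially on the homology of $\overline{Y}$. By Proposition 1.3 (iii), $Y$ has
genus $g$.

The group $\rho_{\overline{Y}}(G_k)\Gamma_g/\Gamma_g$ is an extension of an
abelian group by a pro-$l$ group, since $\Gamma_g$ surjects onto $\Sp(H)$. Hence
$\overline{\theta}=p\circ\theta$ maps the perfect group $\Gamma_{g,r}$ into
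$\Gamma_g$. Also $\nu\circ\overline{\theta}=\nu$, as both characters are
cyclotomic on $G_k$. By Theorem 4.3, $\rho_{\overline{X}}$ and
$\rho_{\overline{Y}}$ are conjugate in $\Out(\Delta)$. So
$\Pi_{\overline{X}}\cong\Pi_{\overline{Y}}$ over $G_k$. By Proposition 1.4 (i)
there is a dominant $k$-morphism $\overline{X}\to\overline{Y}$, and it is an
isomorphism because the genera are equal. We use it to identify $\overline{Y}$
with $\overline{X}$.

\emph{Step 2: every cusp $y$ of $Y$ is a cusp of $X$.} The section of
$\Pi_{\overline{X}}\to G_k$ given by $y$ defines an action $G_k\to\Aut(\Delta)$.
This action is obtained from $\rho_Y$ by the construction of
Definition 1.1 (iii) at $y$. So it equals $\eta\circ\rho_X$ for a homomorphism
$\eta:\cA\to\Aut(\Delta)$ lifting $p$. By Lemma 5.1, $r\geq1$, and we obtain
$n_1,\dots,n_r$ with sum $1$.

Let $Z$ be the configuration space of $r$ distinct ordered points of
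$\overline{X}$, and $x=(x_1,\dots,x_r)\in Z(k)$ the tuple of cusps of $X$. The
complement of the tautological sections in $\overline{X}\times Z$ is a family of
curves over $Z$ with fiber $X$ at $x$. Let
$\varrho:\pi_1(Z)\to\Out(\Delta_X)$ be its outer monodromy. It maps the geometric
fundamental group into $N_{g,r}$, and it restricts to $\rho_X$ on the section
given by $x$. So its image lies in $\cA$. Moreover $p\circ\varrho$ is the
pull-back of $\rho_{\overline{X}}$. Hence $\eta\circ\varrho$ defines a
homomorphism over $G_k$,
\[ h:\Pi_Z\longrightarrow\Aut(\Delta)\times_{\Out(\Delta)}G_k
   =\Pi_{\overline{X}}, \]
which takes the section given by $x$ to the section given by $y$.

If a geometric loop in $Z$ has homology classes $v_1,\dots,v_r\in H$ in the $r$
factors, then its monodromy has $\tau=0$ and $\tau_i=\ad v_i$. So $h$ induces the
map $(v_i)\mapsto\sum n_iv_i$ from $H^{\oplus r}$ to $H$. It follows that
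$n_i\in\Z_l$, and that this map is surjective, as $\sum n_i=1$. Since $\Delta$ is
pro-$l$, $h$ is surjective. By Proposition 1.4 (i), $h$ is induced by a dominant
morphism $\varphi:Z\to\overline{X}$, and $\varphi(x)=y$.

Since $g\geq2$, the morphism $\varphi$ extends to $\overline{X}^r$, and the
nonconstant self-maps of $\overline{X}$ are its finitely many automorphisms. So
$\varphi$ is the $i$-th projection followed by an automorphism $\alpha$, for some
$i$. Then $n_j=0$ for $j\neq i$, and $\alpha$ acts on $H$ by $n_i=1$. Hence
$\alpha$ is the identity, and $y=x_i$.

By Steps 1 and 2, $X$ is an open subscheme of $Y$.
\end{proof}

We end by deducing Theorem C.

\begin{cor}
Let $k$ and $X$ be as in Theorem 5.2. Let $Y$ be a split hyperbolic curve over
$k$ which either has genus $\leq g$ or is $l$-monodromically full. Then $X\cong Y$
over $k$ if and only if $\Ker(\rho_X)=\Ker(\rho_Y)$.
\end{cor}

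\begin{proof}
Only the ``if'' part needs proof. After interchanging $X$ and $Y$ if necessary,
we may assume that $Y$ has genus $\leq g$. The group $\Gamma_{g,r}$ is nontrivial
and lies in $\rho_X(G_k)$, so $\Ker(\rho_X)\neq\Ker(\rho_\T)$ by
Proposition 1.4 (ii). By Theorem 5.2, we may regard $X$ as an open subscheme of
$Y$.

Suppose that the $i$-th cusp of $X$ lies in $Y$. Let $s\in N_{g,r}$ be given by
pushing this cusp along a loop with nonzero class in $H$. Then $\tau_i(s)\neq0$,
so $s\neq1$, while $s$ induces the trivial outer automorphism of $\Delta_Y$. As
$X$ is full, $s=\rho_X(\sigma)$ for some $\sigma\in G_k$. This $\sigma$ lies in
$\Ker(\rho_Y)$ but not in $\Ker(\rho_X)$, a contradiction. So $X=Y$.
\end{proof}

\end{document}
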